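# A short construction of Ricci-positive manifolds with quadratically asymptotically nonnegative curvature and infinite Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Jiang and Yang: in every dimension at least five there are complete manifolds with positive Ricci curvature, sectional curvature at least $-K_0/(1+d^2)$, and infinite Betti numbers in a prescribed pair of complementary degrees, both at least two. The metric is built from a self-similar superharmonic function on Euclidean space, and the curvature decay follows from scaling. The volume growth exponent can be made arbitrarily close to the dimension.

## 1. Introduction

A complete manifold $M$ with base point $o$ has *quadratically asymptotically nonnegative curvature* if, for some constant $K_0$, all sectional curvatures at each $x\in M$ satisfy

$$
\sec_x\ge-\frac{K_0}{1+d(o,x)^2}.
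$$

Equivalently, $\sec\ge -K_0/(1+t^2)$ outside $B(o,t)$ for every $t\geq 0$.

**Theorem.** *Let $m\ge2$ and $n\ge3$. There is a complete smooth Riemannian manifold $M^{m+n}$ with positive Ricci curvature, quadratically asymptotically nonnegative curvature, and $b_m(M)=b_n(M)=\infty$. In particular, $M$ has infinite topological type.*

*Moreover, for any $\gamma\in(0,1)$ the metric can be chosen so that $\operatorname{vol}B(o,R)$ lies between two positive multiples of $R^{\,m+1+(n-1)\gamma}$ for all $R\ge1$.*

### Previous results

Sha and Shen [SS] proved that a complete manifold with $\operatorname{Ric}\ge0$, quadratically asymptotically nonnegative curvature and Euclidean volume growth has finite topological type. They asked whether the volume hypothesis can be dropped. Yeganefar [Y] attributes counterexamples to Menguy. Building on work of Perelman and Menguy, Jiang and Yang gave counterexamples in dimensions at least six [JY1]. They then proved the first paragraph of the Theorem, stated with the normalization $n\geq m$ [JY2, Theorem 1.1].

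To my knowledge, theirs is the only previous proof of that statement. It constructs piecewise defined warping functions so that the base contains infinitely many exactly round regions. Each region receives its own doubly warped handle, whose curvatures are estimated in three zones. The result is a $C^0$ metric. This is made $C^1$ by an interpolation in the style of Perelman's gluing theorem, with further sectional curvature estimates, and is then smoothed again.

### What is new

The main contribution is a simpler proof, which rests on three observations.

1. For a suitable conformally flat base and warping function, positivity of the horizontal Ricci curvature follows from one *linear* inequality, $\Delta H<0$. Surgery sites are created by adding poles to $H$, so no round regions are needed.
2. Outside a compact set the base is exactly self-similar. Its curvature decay follows from compactness and scaling.
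3. The base can be given product collars. The handles are then Riemannian products of a round sphere and a positively curved disc, so they need no uniform curvature estimates.

Every metric in the proof is smooth, and no gluing, smoothing or surgery theorem is used. The only curvature results quoted are the textbook formulas for conformal changes and warped products.

The volume statement is a by-product. In [JY2] the corresponding exponent $\gamma$ is required to be small. Allowing $\gamma$ close to $1$ shows that, in dimensions $N\geq5$, Euclidean volume growth in the Sha–Shen theorem cannot be weakened to growth of order $R^{N-\epsilon}$ for any $\epsilon>0$.

### Sources of ideas

The underlying surgery is that of Sha and Yang [SY], as in [JY2]. A small sphere factor of radius proportional to $t^\gamma$, combined with surgeries at geometrically growing scales, appears in [M, JY1, JY2]. Creating warped cone points and then resolving them is also the strategy of Hupp, Naber and Wang [HNW] for a different problem. The cancellation in Lemma 1 is familiar from Kaluza–Klein reduction and the Majumdar–Papapetrou metrics; see [DU] for warped products of this kind.

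## 2. Notation

Fix $\gamma\in(0,1)$. A reader not interested in volume growth may take $\gamma=\frac12$. Put

$$
k=n-1\ge2,\qquad \ell=m-1\ge1,\qquad a=\frac{\ell}{\ell+k\gamma},\qquad \beta=(k+\ell)\gamma a .
$$

Then $0<a<1$ and $0<\beta<\ell$. Write $\sigma_q$ for the unit round metric on $S^q$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

Let $g$ be a metric and $f$ a positive function on a manifold $X$. Call the pair $(g,f)$ **good** if the tensor

$$
T=\operatorname{Ric}_g-k\,\frac{\nabla^2f}{f}
$$

is positive definite. Multiplying $g$ or $f$ by a positive constant does not change $T$.

We recall the curvature of the warped product $g+\varepsilon^2f^2\sigma_k$ on $X\times S^k$ [O, 7.42–7.43]. Its curvature operator preserves the splitting

$$
\Lambda^2TX\ \oplus\ (TX\otimes TS^k)\ \oplus\ \Lambda^2TS^k,
$$

and acts on the three summands by

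$$
\operatorname{Rm}_g,\qquad -\frac{\nabla^2f}{f}\otimes\mathrm{Id},\qquad \kappa\,\mathrm{Id},
\qquad\text{where }\ \kappa=\frac{\varepsilon^{-2}-|df|^2}{f^2}. \tag{1}
$$

Its Ricci tensor has no mixed terms. For unit vectors $V$ tangent to $S^k$,

$$
\operatorname{Ric}|_{TX}=T,\qquad \operatorname{Ric}(V,V)=(k-1)\kappa-\frac{\Delta_gf}{f}. \tag{2}
$$

## 3. Three lemmas

In this section $dx^2$, $D^2$, $\Delta=\sum\partial_i^2$ and $|\cdot|$ denote the Euclidean metric, Hessian, Laplacian and norm on $\mathbb R^{m+1}$.

**Lemma 1 (superharmonic functions give good pairs).** *Suppose $H>0$ and $\Delta H<0$ on an open subset of $\mathbb R^{m+1}$. Write $H=e^{\ell(k+\ell)u}$. Then the pair*

$$
g=e^{2ku}dx^2,\qquad f=e^{-\ell u}
$$

*is good.*

*Proof.* The conformal change formulas [B, 1.159] in dimension $\ell+2$ give

$$
\begin{aligned}
\operatorname{Ric}_g&=-k\ell\,D^2u+k^2\ell\,du\otimes du-\big(k\Delta u+k^2\ell|du|^2\big)dx^2,\\
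\frac{\nabla^2f}{f}&=-\ell\,D^2u+(\ell^2+2k\ell)\,du\otimes du-k\ell|du|^2dx^2 .
\end{aligned}
$$

The Hessian terms cancel in $T$. Since $du\otimes du\le|du|^2dx^2$,

$$
T=-k\Delta u\,dx^2-k\ell(k+\ell)\,du\otimes du
\ \ge\ -\frac{k}{\ell(k+\ell)}\,\frac{\Delta H}{H}\,dx^2>0. \qquad\square
$$

The basic example is $H=cr^{-\beta}$, where $c>0$ and $r$ is the Euclidean distance to a point. Indeed,

$$
\Delta r^{-\beta}=-\beta(\ell-\beta)\,r^{-\beta-2}<0. \tag{3}
$$

In this case $e^{ku}=c'r^{a-1}$ for a constant $c'>0$, and $f$ is a constant multiple of $r^{\gamma a}$. In the coordinate $t=c'r^a/a$, the pair is therefore a cone:

$$
g=dt^2+a^2t^2\sigma_m,\qquad f=b\,t^\gamma\quad(b>0\text{ constant}). \tag{4}
$$

Let $p_0=0$, choose $p_1$ with $|p_1|=3$, and put $p_j=5^{j-1}p_1$ for $j\geq 2$.

**Lemma 2 (infinitely many poles).** *There is a smooth function $H>0$ on $\mathbb R^{m+1}\setminus\{p_0,p_1,\dots\}$ with $\Delta H<0$ such that:*

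- *$H=|x|^{-\beta}$ outside the balls $\{|x-p_j|<5^{j-1}\}$, $j\ge1$;*
- *$H$ is a constant multiple of $|x-p_1|^{-\beta}$ near $p_1$;*
- *$H(5x)=5^{-\beta}H(x)$ for $|x|\ge1$.*

*Proof.* Let $r=|x-p_1|$. For $c>0$ and $0<\rho<\frac12$, define on $\{|x|\le5\}\setminus\{p_0,p_1\}$ the positive function

$$
H=\chi(r/\rho)\,|x|^{-\beta}+c\,\big(1-\chi(r)\big)\,r^{-\beta}.
$$

By (3), $\Delta H<0$ outside the two transition shells $\frac12\le r\le1$ and $\frac\rho2\le r\le\rho$.

On the first shell, $H$ is independent of $\rho$ and tends to $|x|^{-\beta}$ in $C^2$ as $c\to0$. Fix $c$ so small that $\Delta H<0$ there. On the second shell,

$$
\Delta H\le C\rho^{-2}-c\,\beta(\ell-\beta)\,\rho^{-2-\beta}
$$

with $C$ independent of $\rho$. This is negative for small $\rho$.

Since $H=|x|^{-\beta}$ near $|x|=1$ and near $|x|=5$, the rule $H(5x)=5^{-\beta}H(x)$ for $|x|\geq1$ extends $H$ smoothly, preserving $\Delta H<0$. $\square$

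**Lemma 3 (opening a cone point into a cylinder).** *For every $\tau>0$ there is a smooth positive function $h$ on $(0,\infty)$, constant near $0$ and equal to $at$ for $t\ge\tau$, such that $(dt^2+h^2\sigma_m,\ t^\gamma)$ is good.*

*Proof.* For such a pair, the eigenvalues of $T$ in the radial and spherical directions are

$$
\frac{k\gamma(1-\gamma)-mP}{t^2}\qquad\text{and}\qquad\frac{\ell-Q}{h^2},
$$

where

$$
P=\frac{t^2h''}{h},\qquad Q=hh''+\ell\,h'^2+k\gamma\,\frac{hh'}{t}.
$$

So we need $mP<k\gamma(1-\gamma)$ and $Q<\ell$. The cone $h=at$ satisfies both, with $P=0$ and $Q=a^2(\ell+k\gamma)=a\ell$. The conditions are preserved by $h(t)\mapsto\tau h(t/\tau)$, so we may assume $\tau=1$.

For $0<\eta<\frac12$ put $\delta=\eta^{1/\eta}$, so that $\delta^\eta=\eta$. Define

$$
h=a\big(1-\chi(t)\big)\Big(\delta+\chi(t/\delta)\,t^{1+\eta}\Big)+a\chi(t)\,t .
$$

Then $h=a\delta$ for $t\le\delta/2$, where $P=Q=0$, and $h=at$ for $t\ge1$. We check the remaining intervals as $\eta\to0$.

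- On $[\delta/2,\delta]$ we have $a\delta\le h\le2a\delta$, $h'=O(\eta)$ and $h''=O(\eta/\delta)$. Hence $P$ and $Q$ are $O(\eta)$.

- On $[\delta,\frac12]$ we have $h=a(\delta+t^{1+\eta})$. Thus $0<h'\le a(1+\eta)$, $th''=\eta h'$, and
$$
\frac{hh'}t=a^2(1+\eta)\big(\delta t^{\eta-1}+t^{2\eta}\big)\le a^2(1+\eta)^2 .
$$
Hence $P\le\eta(1+\eta)$ and $Q\le a^2(1+\eta)^2(\eta+\ell+k\gamma)=a\ell+O(\eta)$.

- On $[\frac12,1]$ we have $h\to at$ in $C^2$. Hence $P\to0$ and $Q\to a\ell$ uniformly.

Since $a<1$, both conditions hold everywhere once $\eta$ is small. $\square$

## 4. Proof of the Theorem

Put $L_0=1$ and $L_j=5^{a(j-1)}$ for $j\ge1$. Below, $C$ denotes positive constants independent of $j$.

### Step 1. The base

Apply Lemma 1 to the function of Lemma 2. This gives a good pair $(g,f)$ of the form (4) near $p_0$ and near $p_1$. On $|x|\ge1$, the dilation $x\mapsto5x$ pulls $(g,f)$ back to $(5^{2a}g,\,5^{a\gamma}f)$.

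Near $p_0$ and $p_1$, replace $at$ in (4) by the function $h$ of Lemma 3. Take $\tau$ so small that the change occurs in small balls on which (4) holds. Choose $t_*>0$ with $h$ equal to a constant $h_*$ on $(0,2t_*]$, and delete the two regions $\{t<t_*\}$. Using the dilation, make the rescaled copy of the change at $p_1$ at each $p_j$, $j\ge2$.

We obtain a good pair, still called $(g,f)$, on the manifold $X$ formed by removing from $\mathbb R^{m+1}$ a small open ball about each $p_j$, $j\geq 0$. The $j$-th boundary sphere has a collar on which

$$
g=dt^2+(L_jh_*)^2\sigma_m,\qquad f=\text{const}\cdot t^\gamma,\qquad L_jt_*\le t\le2L_jt_* . \tag{5}
$$

Divide $X$ into the compact connected pieces

$$
X_0=X\cap\{|x|\le1\},\qquad X_j=X\cap\{5^{j-1}\le|x|\le5^j\}\quad(j\ge1).
$$

For $j\ge1$, dilation identifies $(X_j,g,f)$ with $(X_1,L_j^2g,L_j^\gamma f)$. By compactness of $X_0$ and $X_1$, on every $X_j$ we have

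$$
|\operatorname{Rm}_g|+\frac{|\nabla^2f|}{f}\le CL_j^{-2},\qquad
|df|^2+f|\Delta_gf|\le CL_j^{2\gamma-2}\le C. \tag{6}
$$

### Step 2. The warped product

By (6), we can fix $\varepsilon>0$ with

$$
\varepsilon^{-2}>\sup_X\big(|df|^2+f|\Delta_gf|\big).
$$

Give $X\times S^k$ the metric $g+\varepsilon^2f^2\sigma_k$. Then $\kappa>|\Delta_gf|/f\ge0$. Since the pair is good and $k\ge2$, formula (2) gives $\operatorname{Ric}>0$. By (1) and (6),

$$
\sec\ge-CL_j^{-2}\quad\text{on }X_j\times S^k. \tag{7}
$$

### Step 3. The handles

Over the collar (5), the metric is the Riemannian product of a round $S^m$ and

$$
dt^2+F(t)^2\sigma_k,\qquad F=\varepsilon f .
$$

Here $F'>0>F''$ because $0<\gamma<1$, and $F'<1$ because $\kappa>0$. Use $s=F(t)$ as a coordinate and put $\psi(s)=F'(t)^2$. The second factor becomes

$$
\frac{ds^2}{\psi(s)}+s^2\sigma_k, \tag{8}
$$

with $0<\psi<1$ and $\psi'<0$. The boundary is at $s_j=F(L_jt_*)$.

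Since $\psi(s_j)<1$, we can extend $\psi$ smoothly over $[0,s_j]$ so that $\psi=1-s^2$ near $0$ and $\psi'<0$ for $s>0$. Then (8) extends over the disc $D^n=\{s\le s_j\}$, and is the round metric near its centre. The eigenvalues of its curvature operator are $-\psi'/(2s)$ and $(1-\psi)/s^2$, both positive. Since $\psi$ decreases, the radius of the disc is

$$
\int_0^{s_j}\frac{ds}{\sqrt\psi}\le\frac{F(L_jt_*)}{F'(L_jt_*)}=\frac{L_jt_*}{\gamma}. \tag{9}
$$

The $j$-th *handle* is the Riemannian product of this disc with the round $S^m$ of radius $L_jh_*$. It has $\sec\ge0$, and it has $\operatorname{Ric}>0$ because $m,n\ge2$. By construction it continues the collar metric smoothly. Thus

$$
M=(X\times S^{n-1})\ \cup\ \bigsqcup_{j\ge0}(S^m\times D^n)_j
$$

is a smooth Riemannian manifold without boundary, with $\operatorname{Ric}>0$.

### Step 4. Completeness, curvature decay and volume

Let $M_j$ be the union of $X_j\times S^k$ and the $j$-th handle, and fix $o\in M_0$. By scaling and (9), the compact set $M_j$ has diameter at most $CL_j$. It meets $M_{j+1}$.

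For $j\ge1$, any path from $o$ to $M_{j+1}$ crosses the region over the shell $5^{j-1}\le|x|\le2\cdot5^{j-1}$. On this shell $g=|x|^{2a-2}dx^2$, so the crossing has length at least $(2^a-1)L_j/a$. Since the $L_j$ grow geometrically, these facts give

$$
C^{-1}L_j\le1+d(o,\cdot)\le CL_j\quad\text{on }M_j. \tag{10}
$$

Every bounded set therefore lies in finitely many $M_j$, so $M$ is complete. By (7), (10) and the nonnegative curvature of the handles,

$$
\sec_x\ge-\frac{K_0}{1+d(o,x)^2}
$$

for some $K_0$ and all $x\in M$.

For $j\geq 1$, the volume of $X_j\times S^k$ is a fixed multiple of $L_j^{m+1+k\gamma}$. By (9), the $j$-th handle has volume at most $CL_j^{m+1}s_j^k\le CL_j^{m+1+k\gamma}$. Summing over $j$ and using (10) gives the stated volume growth.

### Step 5. The Betti numbers

The manifold $M$ is the boundary of $X\times D^n$ with corners rounded, so it is orientable. For $i\ge1$, let $\Sigma_i=S^m\times\{0\}$ be the core of the $i$-th handle.

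For $j\ge1$, choose an embedded arc $\alpha_j$ in $X$ from the $0$-th boundary sphere to the $j$-th, radial near its ends and otherwise in the interior of $X$. Close up the cylinder $\alpha_j\times S^{n-1}$ with one disc $\{\mathrm{pt}\}\times D^n$ in each of the two corresponding handles. This gives an $n$-sphere $N_j\subset M$.

The sphere $N_j$ meets $\Sigma_j$ transversally in one point and misses all the other $\Sigma_i$, $i\geq1$. Hence the intersection numbers are

$$
\Sigma_i\cdot N_j=\pm\delta_{ij}\qquad(i,j\ge1).
$$

The classes $[\Sigma_i]\in H_m(M;\mathbb Q)$ are therefore linearly independent, and so are the classes $[N_j]\in H_n(M;\mathbb Q)$. Thus $b_m(M)=b_n(M)=\infty$, and the Theorem is proved. $\square$

**Remark.** The hypothesis $n\ge3$ is needed only in Step 2, where the term $(k-1)\kappa$ must dominate $\Delta_g f/f$. Like [JY2], this argument does not cover dimension four.

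## References

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[DU] F. Dobarro and B. Ünal, *About curvature, conformal metrics and warped products*, arXiv:0704.0595.

[HNW] E. Hupp, A. Naber and K.-H. Wang, *Lower Ricci curvature and nonexistence of manifold structure*, arXiv:2308.03909.

[JY1] H. Jiang and Y.-H. Yang, *Manifolds of positive Ricci curvature with quadratically asymptotically nonnegative curvature and infinite topological type*, arXiv:1711.10444.

[JY2] H. Jiang and Y.-H. Yang, *Manifolds of positive Ricci curvature, quadratically asymptotically nonnegative curvature, and infinite Betti numbers*, arXiv:1905.01616.

[M] X. Menguy, *Examples of nonpolar limit spaces*, Amer. J. Math. 122 (2000), 927–937.

[O] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[SS] J.-P. Sha and Z. Shen, *Complete manifolds with nonnegative Ricci curvature and quadratically nonnegatively curved infinity*, Amer. J. Math. 119 (1997), 1399–1404.

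[SY] J.-P. Sha and D. Yang, *Positive Ricci curvature on the connected sums of $S^n\times S^m$*, J. Differential Geom. 33 (1991), 127–137.

[Y] N. Yeganefar, *On manifolds with quadratic curvature decay*, Compos. Math. 145 (2009), 528–540; arXiv:math/0510596.
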